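\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
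\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A converse to the Toeplitz--Hausdorff theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional complex normed space is a Hilbert space if and only if every operator on it has convex spatial numerical range. Neither smoothness nor strict convexity is assumed, and it is enough that each numerical range contain the boundary of its convex hull. Consequently, the Asplund--Pt\'ak minimax equality characterises such Hilbert spaces even when one of the two operators is the identity. The converse to the Toeplitz--Hausdorff theorem extends to infinite-dimensional spaces with enough sectorial projections, in particular to all spaces with a $1$-unconditional basis. It does not extend to all Banach spaces: we construct a non-separable space, not isomorphic to a Hilbert space, on which every numerical range is convex.
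\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By the theorem of Toeplitz \cite{Toeplitz} and Hausdorff \cite{Hausdorff}, operators on a Hilbert space have convex numerical ranges. Lumer \cite{Lumer} and Bauer \cite{Bauer} carried the notion over to a complex Banach space $X$, where the spatial numerical range of $T\in\cL(X)$ is
\[
W(T)=\{x^*(Tx):\ x\in X,\ x^*\in X^*,\ \|x\|=\|x^*\|=x^*(x)=1\}.
\]
Nirschl and Schneider \cite{NS} found in 1964 that this set need not be convex. Some consequences of convexity do survive. The set $W(T)$ is connected \cite[\S11]{BD1}, and in finite dimensions it contains the convex hull of the spectrum, by a theorem of Zenger \cite{Zenger}. Recently M\"uller and Tomilov \cite{MT} proved that on $\ell_p$, $1<p<\infty$, the essential numerical range is convex and $\overline{W(T)}$ is star-shaped, although $W(T)$ can be non-convex whenever $p\neq2$.

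The non-convex examples in \cite{NS,BD1,Mandal,MT} come from computations with particular norms. They leave open the basic question behind them: is there any space, other than a Hilbert space, on which the Toeplitz--Hausdorff theorem is true? We know of no earlier answer, even in dimension two.

Our main result, Theorem~\ref{thm:main}, answers the question in every finite dimension. If $X$ is a finite-dimensional complex normed space which is not a Hilbert space, then there is $T\in\cL(X)$ with
\[
\partial\conv W(T)\not\subset W(T).
\]
Thus even the original statement of Toeplitz, that the outer boundary of $W(T)$ is a convex curve, holds only for inner product norms.

The closest earlier characterisation known to us is that of Asplund and Pt\'ak \cite{AP}. They proved that
\[
\inf_{\lambda}\|A+\lambda B\|=\sup_{\|x\|=1}\inf_{\lambda}\|Ax+\lambda Bx\|
\]
holds for all pairs of operators $A,B$ between two normed spaces of dimension at least two exactly when both are inner product spaces. Numerical ranges see only the case $A=I$. Our theorem shows that this case suffices for complex finite-dimensional spaces.

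In infinite dimensions the answer depends on the space. The converse remains true if the identity is a strong limit of finite-rank sectorial projections (Theorem~\ref{thm:infinite}). This covers spaces with a $1$-unconditional basis, the spaces of class $(P)$ from \cite{MT}, and reflexive $L^p$-spaces. For arbitrary Banach spaces it is false (Theorem~\ref{thm:counter}).

Our proofs concern the convex hull $K$ of the set $\cP$ of rank-one projections of norm one. Numerical ranges are the images of $\cP$ under complex linear functionals. If all of them are convex, then certain faces of $K$ have to rotate when the exposing functional is multiplied by $e^{i\theta}$. We show that the rank-one condition does not permit such rotations.

Section~\ref{sec:prelim} fixes notation and gives two criteria for a norm to come from an inner product. Section~\ref{sec:convex} contains the convex geometry, which takes the place of any regularity assumption on the norm.

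Section~\ref{sec:two} treats dimension two, where $\cP$ is a sphere. A winding number argument shows that boundary arcs of $W(P)$, $P\in\cP$, have disconnected preimages in $\cP$, and this limits how far such arcs can turn. Section~\ref{sec:three} treats higher dimensions by an independent argument, in which a suitable face of $K$ is identified with a section of the cone of positive $3\times3$ matrices.

Section~\ref{sec:infinite} is devoted to infinite-dimensional spaces, and Section~\ref{sec:ext} states a question which our methods leave open.

\section{Numerical ranges and rank-one projections}\label{sec:prelim}

\subsection{Notation and conventions}

All normed spaces are complex. In Sections~\ref{sec:prelim}--\ref{sec:three} the space $X$ is finite-dimensional. We write $V(T):=\overline{\conv}\,W(T)$. Eigenvalues of $T$ belong to $W(T)$, and
\begin{equation}\label{eq:dissipative}
V(T)\subset\{\re\lambda\le0\}\quad\Longleftrightarrow\quad\|e^{tT}\|\le1\ \text{ for all }t\ge0,
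\end{equation}
see \cite[\S\S3 and 9]{BD1}. In particular, if $W(T)\subset\R$, then the operators $e^{itT}$, $t\in\R$, are isometries.

\begin{definition}
The space $X$ has \emph{property} (B) if $\partial V(T)\subset W(T)$ for every $T\in\cL(X)$, the boundary being taken in $\C$.
\end{definition}

Let $x\otimes x^*$ be the operator $y\mapsto x^*(y)x$, and put
\[
\cP:=\{x\otimes x^*:\|x\|=\|x^*\|=x^*(x)=1\},\qquad K:=\conv\cP .
\]
Both sets are compact. Elements of $K$ have trace one and norm at most one, so every rank-one element of $K$ lies in $\cP$. With $\phi_T(z):=\tr(Tz)$ we have
\[
W(T)=\phi_T(\cP),\qquad V(T)=\phi_T(K).
\]
For $P_j=x_j\otimes x_j^*\in\cP$, $j=1,2$, set
\begin{equation}\label{eq:delta}
\delta(P_1,P_2):=1-\tr(P_1P_2)=\tfrac12\tr\bigl((P_1-P_2)^2\bigr)=\det\bigl(x_i^*(x_j)\bigr)_{i,j=1}^2 .
\end{equation}
Since $|1-\delta|\le1$, every non-zero value of $\delta$ has positive real part.

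The real space $\cL(X)$ is paired with itself by $\ip{T}{z}:=\re\tr(Tz)$, and $|\cdot|$ is an auxiliary Euclidean norm on it. We denote by $F(T)$ the face of $K$ on which $\ip{T}{\cdot}$ is maximal. The set $K$ itself counts as a face. For a face $G$, the real span of $G-G$ is denoted by $L(G)$.

We use two theorems of finite-dimensional convexity. The exposed points of a compact convex set are dense in its extreme points (Straszewicz, see \cite[\S1.4]{Schneider}). The points where a finite convex function is not differentiable can be covered by countably many Lipschitz graphs of codimension one \cite{Zajicek}.

Finally, let $h(A)=\max_{z\in Z}\ip{A}{z}$ with $Z$ compact, and let $A$ be a Lipschitz function of finitely many real parameters. By Rademacher's theorem, $A$ and $h\circ A$ are differentiable almost everywhere. At each such point,
\begin{equation}\label{eq:envelope}
d(h\circ A)=\ip{dA}{z}\quad\text{for every }z\in Z\text{ with }\ip{A}{z}=h(A),
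\end{equation}
because $h\circ A-\ip{A}{z}$ has a minimum there.

\subsection{Two criteria for an inner product}

\begin{lemma}\label{lem:path}
Let $x(s)$ be a $C^1$ curve in $X\setminus\{0\}$. For each $s$, let $P(s)\in\cP$ have range $\C x(s)$, and write $P(s)\dot x(s)=\kappa(s)x(s)$. Then the locally Lipschitz function $\log\|x(s)\|$ has derivative $\re\kappa(s)$ almost everywhere.
\end{lemma}

\begin{proof}
For $t\to0$ of either sign,
\[
\|x(s+t)\|\ge\|P(s)x(s+t)\|=|1+t\kappa(s)+o(t)|\,\|x(s)\| .\qedhere
\]
\end{proof}

Let $\Delta(z):=\tr\bigwedge^3z$ be the sum of the principal $3\times3$ minors of $z$. This cubic form vanishes on operators of rank at most two, and it is affine along every line whose direction has rank one. Part (i) below is known, see Berkson \cite{Berkson}, and we include the short proof.

\begin{proposition}\label{prop:criteria}
The space $X$ is a Hilbert space in each of the following cases:
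\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta$ is real-valued;
\item $\dim X\ge3$ and $\Delta$ is real-valued on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Every $P\in\cP$ has real numerical range, so $I-2P=e^{i\pi P}$ is an isometry. Fix an inner product invariant under the compact group of isometries of $X$. Then all $P\in\cP$ are orthogonal projections. For curves in the Euclidean unit sphere we get $\re\kappa=0$ in Lemma~\ref{lem:path}, so $\|\cdot\|$ is constant on that sphere.

(ii) Given $P_j=x_j\otimes x_j^*\in\cP$, $j=1,2$, choose $P_3=x_3\otimes x_3^*\in\cP$ with $x_1^*(x_3)=x_2^*(x_3)=0$. Then
\[
\delta(P_1,P_2)=\det\bigl(x_i^*(x_j)\bigr)_{i,j=1}^3=\Delta(P_1+P_2+P_3)\in\R,
\]
and (i) applies.
\end{proof}

\section{Convex geometry of numerical ranges}\label{sec:convex}

\subsection{Lifting the boundary}

The first lemma passes property (B) to first-order perturbations.

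\begin{lemma}\label{lem:select}
Let $X$ have property \textup{(B)}, let $z\in F(T)$, and let $T_m=T+\e_mA_m$, where $\e_m\downarrow0$ and $A_m\to A$. Then there are $P_m\in\cP$ with $\phi_{T_m}(P_m)\in\partial V(T_m)$ such that every limit point $P$ of $(P_m)$ satisfies
\[
\phi_T(P)=\phi_T(z),\qquad\ip{A}{P}\ge\ip{A}{z}.
\]
\end{lemma}

\begin{proof}
Choose $P_m\in\cP$ so that $\phi_{T_m}(P_m)$ is the rightmost point of $V(T_m)$ on the horizontal line through $\phi_{T_m}(z)$. Then $\phi_{T_m}(P_m-z)$ is real and non-negative, while $\ip{T}{P_m-z}\le0$. Hence $\ip{A_m}{P_m-z}\ge0$, and both assertions follow in the limit.
\end{proof}

Call $T$ \emph{generic} if every point of $\partial V(T)$ has exactly one preimage in $K$ under $\phi_T$. The next lemma is a simple complex analogue of the results on shadow boundaries in \cite{ELR}.

\begin{lemma}\label{lem:generic}
Almost every $T\in\cL(X)$ is generic.
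\end{lemma}

\begin{proof}
Let $h$ be the support function of $K$, and cover its points of non-differentiability by Lipschitz hypersurfaces $\Sigma_1,\Sigma_2,\dots$. If $T$ is not generic, then for some $T'=e^{i\theta}T$ the face $F(T')$ contains points $z\neq z'$ with $\phi_{T'}(z-z')=0$. So $T'\in\Sigma_k$ for some $k$.

Unless $T'$ lies in a fixed null subset of $\Sigma_k$, formula \eqref{eq:envelope} shows that the tangent hyperplane of $\Sigma_k$ at $T'$ is the annihilator of $z-z'$. This hyperplane contains $iT'$. Hence the locally Lipschitz map
\[
\Sigma_k\times\R\to\cL(X),\qquad(A,t)\mapsto e^{-it}A,
\]
has zero Jacobian at $(T',\theta)$. Its domain and target have the same dimension, so by the area formula all such $T$ form a null set.
\end{proof}

\subsection{Rotation of minimal faces}

Let $\mathcal O\subset\cL(X)$ be an open set meeting $K$, and let $d$ be the least dimension of a face of $K$ which meets $\mathcal O$. The $d$-dimensional faces meeting $\mathcal O$ will be called \emph{minimal}.

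\begin{proposition}\label{prop:rotation}
Suppose that $\phi_T$ is constant on $F(T)$ whenever $F(T)$ is minimal. Then there are $T\in\cL(X)$ and a set $\Theta\ni0$, of full measure in an open interval about $0$, such that for $\theta\in\Theta$ the face $F(e^{i\theta}T)$ is minimal and
\[
L\bigl(F(e^{i\theta}T)\bigr)=e^{-i\theta}L\bigl(F(T)\bigr).
\]
\end{proposition}

\begin{proof}
Fix a minimal face $G$ and a point $z_0\in\mathcal O$ in its relative interior. Let $L^\circ$ be the annihilator of $L(G)$, and let $N$ be a real complement of $L^\circ$, so that $\dim N=d$. Put
\[
K_0:=\{z\in K:\ip{s}{z-z_0}=0\text{ for all }s\in N\}.
\]
Then $z_0$ is an extreme point of $K_0$.

Choose $r>0$ so that $\mathcal O$ contains the closed ball of radius $2r$ about $z_0$. Let $z$ be an extreme point of $K_0$ with $|z-z_0|<r$, and let $G_z$ be the face of $K$ having $z$ in its relative interior. The space $L(G_z)$ meets the annihilator of $N$ trivially, so $\dim G_z\le d$ and $G_z$ is minimal. Its relative boundary misses $\mathcal O$. Hence $G_z$ contains a $d$-dimensional ball of radius $r$ centred at $z$.

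As $z\to z_0$, every limit of these balls lies in $K$ and is centred at $z_0$, so it lies in $G$. Thus $L(G_z)\to L(G)$. Consequently, there are $c>0$ and an open neighbourhood $B$ of $z_0$ such that, for all extreme points $z\in B$ of $K_0$, the face $G_z$ is minimal and
\begin{equation}\label{eq:thick}
\max_{y\in G_z}\ip{s}{y-z}\ge c|s|\qquad(s\in N).
\end{equation}

By Straszewicz's theorem, some point of $B$ is exposed in $K_0$. Elements of $N$ are constant on $K_0$, so the exposing functional can be taken in $L^\circ$. Hence there is a non-empty open set $U\subset L^\circ$ such that, for $A\in U$, all maximisers of $\ip{A}{\cdot}$ on $K_0$ lie in $B$.

Let $h$ be the support function of $K$. For $A\in U$, the convex function $s\mapsto h(A+s)-\ip{s}{z_0}$ is coercive on $N$ by \eqref{eq:thick}. Let $s(A)$ be a point where it is minimal. Since the subdifferential of $h$ at $T$ is $F(T)$, the face $F(A+s(A))$ meets $K_0$. The intersection is the set of maximisers of $\ip{A}{\cdot}$ on $K_0$. It contains an extreme point $z(A)\in B$ of $K_0$, and then
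\[
G_{z(A)}\subset F(A+s(A)).
\]
For $A,A'\in U$ and $y\in G_{z(A)}$ we have
\[
\ip{A+s(A)}{y-z(A')}\ge0\ge\ip{A'+s(A')}{y-z(A')},
\]
whence
\[
\ip{s(A')-s(A)}{y-z(A)}\le\ip{A-A'}{y-z(A')}.
\]
By \eqref{eq:thick}, the map $s$ is Lipschitz. Its graph $\mathcal M:=\{A+s(A):A\in U\}$ has codimension $d$.

Call $A\in U$, and also $T=A+s(A)$, \emph{regular} if $s$ and $A\mapsto h(A+s(A))$ are differentiable at $A$. Let $\cT_T$ be the tangent space of $\mathcal M$ at a regular point $T$. By \eqref{eq:envelope}, $L(F(T))$ annihilates $\cT_T$, so $\dim F(T)\le d$. Hence $F(T)=G_{z(A)}$ is minimal, and $L(F(T))$ is exactly the annihilator of $\cT_T$. The hypothesis now gives $iT\in\cT_T$.

Let $\pi$ be the projection onto $L^\circ$ along $N$, and consider the local flow of the Lipschitz equation $\dot A=\pi\bigl(i(A+s(A))\bigr)$ on $U$. The flow maps are bi-Lipschitz. By Fubini's theorem, for almost every initial point the solution $A(t)$ is regular at $t=0$ and for almost all $t$. At such times the derivative of $T(t)=A(t)+s(A(t))$ and the vector $iT(t)$ both lie in $\cT_{T(t)}$ and have the same image under $\pi$, so they are equal. Thus $T(t)=e^{it}T(0)$. By continuity this holds for all initial points, so $\mathcal M$ is locally invariant under rotations.

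Choose a regular $T$ such that $e^{i\theta}T$ is regular for almost all small $\theta$. For these $\theta$ we have $\cT_{e^{i\theta}T}=e^{i\theta}\cT_T$, and it remains to take annihilators.
\end{proof}

\section{Numerical ranges on two-dimensional spaces}\label{sec:two}

Throughout this section $\dim X=2$ and $X$ has property (B). If $R$ is a rank-one idempotent, then $0,1\in W(R)$, and
\begin{equation}\label{eq:idempotent}
1\in\partial V(R)\iff R\in\cP,\qquad0\in\partial V(R)\iff I-R\in\cP .
\end{equation}
Indeed, if $1\in\partial V(R)$, then by \eqref{eq:dissipative} there is a unimodular $c$ such that $R+e^{tc}(I-R)$ is a contraction for all $t\ge0$. Averaging in $t$ gives $\|R\|=1$. The converse is clear, and the second equivalence follows from the first.

\subsection{Spaces with a non-trivial Hermitian operator}

\begin{lemma}\label{lem:hermitian}
If $V(T)$ has empty interior for some non-scalar $T$, then $X$ is a Hilbert space.
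\end{lemma}

\begin{proof}
Some non-scalar $H=aT+bI$ has real numerical range. The group $e^{itH}$ is bounded, so we may assume that $H=\diag(1,0)$ in a suitable basis. By \eqref{eq:idempotent}, both $H$ and $I-H$ lie in $\cP$, and $V(H)=[0,1]$.

By (B), there are $P\in\cP$ with $\phi_H(P)=\frac12$. They have the form
\[
Q_b=\frac12\begin{pmatrix}1&b\\ b^{-1}&1\end{pmatrix},
\]
and after rescaling the basis we may assume that $Q_1\in\cP$. If $Q_b\in\cP$, then conjugation by $e^{itH}$ gives $Q_{|b|}\in\cP$. Hence
\[
1\ge\tr(Q_1Q_{|b|})=\tfrac14\bigl(2+|b|+|b|^{-1}\bigr),
\]
so $|b|=1$ and $Q_b$ is a Hermitian matrix.

Now let $P\in\cP$ be arbitrary. A convex combination $z$ of $P$ with $H$ or with $I-H$, in which $P$ has positive weight, satisfies $\phi_H(z)=\frac12$. Note that $F(iH)=K$. For each skew-Hermitian matrix $A$, Lemma~\ref{lem:select} gives $Q_b\in\cP$ with $\ip{A}{z}\le\ip{A}{Q_b}=0$. Thus $z$, and hence $P$, is a Hermitian matrix, and Proposition~\ref{prop:criteria}(i) applies.
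\end{proof}

In the rest of the section we assume, towards a contradiction, that
\begin{equation}\label{eq:interior}
\Int V(T)\neq\varnothing\quad\text{for every non-scalar }T .
\end{equation}
Then $(0,1)\subset\Int V(P)$ for $P\in\cP$. Otherwise $V(P)$ would lie on one side of the real axis, the periodic group $e^{itP}$ would consist of contractions, and $V(P)$ would be real.

\subsection{Preimages of boundary arcs}

The set $\cP$ is a topological sphere. To see this, fix an auxiliary inner product and write $x^*=(\cdot,y)$. By Minty's theorem \cite{Minty}, $(x,y)\mapsto x+y$ is a bijection from the graph of the subdifferential of $\frac12\|\cdot\|^2$ onto $X$. It commutes with multiplication by complex scalars. Hence $x\otimes x^*\mapsto[x+y]$ is a homeomorphism of $\cP$ onto the projective line $\mathbb P(X)$, and we use it to orient $\cP$.

The homotopy $[x+ty]$, $0\le t\le1$, shows that the map sending $P$ to its range has degree $1$. The map sending $P$ to its kernel never agrees with it, and therefore has degree $-1$.

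If $T$ is generic, then by (B) and \eqref{eq:interior} the set
\[
\Gamma_T:=\{P\in\cP:\phi_T(P)\in\partial V(T)\}
\]
is a Jordan curve, mapped homeomorphically onto $\partial V(T)$. We label its complementary domains $\Omega_T^\pm$ so that
\[
\deg(\phi_T,\Omega_T^\pm,\lambda)=\pm1\qquad(\lambda\in\Int V(T)).
\]

\begin{proposition}\label{prop:twist}
Let $P_0\in\cP$, and let $\Lambda\subset\partial V(P_0)\setminus\{0,1\}$ be a compact arc. Then $\Upsilon:=\{P\in\cP:\phi_{P_0}(P)\in\Lambda\}$ is disconnected.
\end{proposition}

\begin{proof}
Suppose that $\Upsilon$ is connected, and fix $P_*\in\Upsilon$. Let $\mathcal N\subset\cP$ be a connected open neighbourhood of $\Upsilon$ such that $\phi_{P_0}(\overline{\mathcal N})$ misses $[0,1]$. By compactness, $\Gamma_T$ meets $\mathcal N$ for all generic $T$ near $P_0$.

Choose a basis in which $P_0=\diag(1,0)$. For a small $\e>0$ and $|\zeta|=\e$ consider the rank-one idempotents
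\[
R_\zeta:=\frac1{1-\e^2}\begin{pmatrix}1&-\bar\zeta\\ \zeta&-\e^2\end{pmatrix},\qquad\phi_\zeta:=\phi_{R_\zeta}|_{\cP}.
\]
We have
\[
\tr(R_\zeta P_0)=\tr\bigl((I-R_\zeta)(I-P_0)\bigr)=(1-\e^2)^{-1}>1 .
\]
So $R_\zeta\notin\cP$. Also $I-R_\zeta\notin\cP$: this follows from the same formula if $I-P_0\in\cP$, and from the smallness of $\e$ otherwise. By \eqref{eq:idempotent}, there is a convex open neighbourhood $D$ of $[0,1]$ with
\[
\overline D\subset\Int V(R_\zeta),\qquad\overline D\cap\phi_\zeta(\overline{\mathcal N})=\varnothing\qquad(|\zeta|=\e).
\]

\emph{Step 1: four subsets of $\cP$.} On $\mathbb P(X)$ use the coordinate
\[
(x_2-\zeta x_1)/(x_1-\bar\zeta x_2),
\]
which is $0$ on the range of $R_\zeta$ and $\infty$ on its kernel. Let $r=r_\zeta(P)$ and $k=k_\zeta(P)$ be the coordinates of the range and the kernel of $P$. Then
\begin{equation}\label{eq:cross}
\phi_\zeta=\frac{k}{k-r},\qquad\phi_\zeta-1=\frac{r}{k-r}.
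\end{equation}
Thus $\phi_\zeta^{-1}(j)=Z_j\cup Z_j'$ for $j=0,1$, where
\[
Z_1=\{r=0\},\quad Z_0=\{r=\infty\},\quad Z_1'=\{k=\infty\},\quad Z_0'=\{k=0\}.
\]
These sets are non-empty, compact and convex. They are pairwise disjoint because $R_\zeta,I-R_\zeta\notin\cP$.

Near these four sets, $\phi_\zeta-j$ is the product of $r$, $1/r$, $1/k$, $k$, respectively, and a function without zeros. By convexity, the latter has a continuous logarithm near the set in question. Hence the local degree of $\phi_\zeta$ is $1$ at $Z_0$ and $Z_1$, and it is $-1$ at $Z_0'$ and $Z_1'$.

Put $\psi_\zeta:=-\bar\zeta r_\zeta$. This function is finite and non-zero off $Z_0\cup Z_1$. If $P\in Z_1'$ has range $\C x$, then $\tr(PP_0)=x_1/(x_1-\bar\zeta x_2)$, and therefore
\[
|1-\psi_\zeta(P)|=(1-\e^2)\,|\tr(PP_0)|<1 .
\]
In particular,
\begin{equation}\label{eq:anchor}
\re\psi_\zeta>0\quad\text{on }Z_1' .
\end{equation}

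\emph{Step 2: separation.} Let $O_\zeta$ be the component of $\phi_\zeta^{-1}(D)$ containing $Z_1$. We claim that $Z_0\subset O_\zeta$, and that some path from $Z_1'$ to $P_*$ misses $\overline{O_\zeta}$.

Take a generic $T$ very close to $R_\zeta$. The linear homotopy between $\phi_T$ and $\phi_\zeta$ avoids $\overline D$ on $\Gamma_T$. So $\phi_\zeta$ has degree $\pm1$ on $\Omega_T^\pm$ over both $0$ and $1$. By Step~1,
\[
Z_0\cup Z_1\subset\Omega_T^+,\qquad Z_0'\cup Z_1'\subset\Omega_T^- .
\]
The connected set $\overline{O_\zeta}$ misses $\Gamma_T$, so it lies in $\Omega_T^+$. Consequently,
\[
\deg(\phi_\zeta,O_\zeta,0)=\deg(\phi_\zeta,O_\zeta,1)=1,
\]
and $Z_0\subset O_\zeta$. Moreover, $\Omega_T^-\cup\mathcal N$ is open and connected, contains $Z_1'$ and $P_*$, and misses $\overline{O_\zeta}$. This proves the claim.

\emph{Step 3: a continuous argument.} Start with the principal argument of $\psi_\zeta$ on $Z_1'$, see \eqref{eq:anchor}, and continue it along a path as in Step~2. This gives a value $a(\zeta)$ of $\arg\psi_\zeta(P_*)$. The complementary domains of a continuum in the sphere are simply connected. Hence the same value is obtained along any path from $Z_1'$ to $P_*$ which misses some continuum $\Sigma$ with $Z_0\cup Z_1\subset\Sigma\subset\overline{O_\zeta}$.

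Fix $\zeta_0$. For this parameter choose a path as in Step~2, and a continuum $\Sigma\subset O_{\zeta_0}$ containing a neighbourhood of $Z_0\cup Z_1$. Choose also a connected open set $U\supset Z_1'$ such that $\overline U\cap\Sigma=\varnothing$ and $\re\psi_{\zeta_0}>0$ on $\overline U$. For $\zeta$ near $\zeta_0$ we still have
\[
Z_0\cup Z_1\subset\Sigma\subset O_\zeta,\qquad Z_1'\subset U,\qquad\re\psi_\zeta>0\ \text{ on }U .
\]
So $a(\zeta)$ can be computed along the fixed path, and $a$ is continuous on the circle $|\zeta|=\e$.

On the other hand, let $\C x$ be the range of $P_*$. Since $\phi_{P_0}(P_*)\notin\{0,1\}$, we have $x_1x_2\neq0$. For small $\e$ the loop
\[
\zeta\mapsto\psi_\zeta(P_*)=-\bar\zeta\,\frac{x_2-\zeta x_1}{x_1-\bar\zeta x_2}
\]
has winding number $-1$, and so it has no continuous argument. This is a contradiction.
\end{proof}

\subsection{The turning of boundary arcs}

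Put
\[
\omega:=\sup\bigl\{|\arg\delta(P,P')|:P,P'\in\cP,\ \delta(P,P')\neq0\bigr\}\le\pi/2 .
\]

\begin{lemma}\label{lem:turning}
Let $P_0$ and $\Lambda$ be as in Proposition~\ref{prop:twist}. Then the outer normal of $V(P_0)$ turns through an angle at most $\omega$ along $\Lambda$.
\end{lemma}

\begin{proof}
Split $\Upsilon$ into disjoint non-empty compact sets $\Upsilon_1,\Upsilon_2$. Choose angles $\theta_0\le\dots\le\theta_l$ with gaps less than $\pi/2$, and points $\lambda_j\in\Lambda$, such that $e^{-i\theta_j}$ is an outer normal at $\lambda_j$ and $\theta_l-\theta_0$ is the whole turning angle. We may assume that both $\phi_{P_0}(\Upsilon_1)$ and $\phi_{P_0}(\Upsilon_2)$ contain some $\lambda_j$. For $a=1,2$ set
\[
h_{j,a}(A):=\max\{\ip{e^{i\theta_j}A}{P}:P\in\Upsilon_a,\ \phi_{P_0}(P)=\lambda_j\},
\]
with $\max\varnothing=-\infty$, and define closed sets
\[
\mathcal A_a:=\{A\in\cL(X):h_{j,a}(A)\ge h_{j,3-a}(A)\text{ for all }j\}.
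\]

We first show that $\mathcal A_1\cup\mathcal A_2=\cL(X)$. Given $A$, choose generic operators $T_m=P_0+\e_mA_m$ with $\e_m\downarrow0$ and $A_m\to A$. Apply Lemma~\ref{lem:select} to $e^{i\theta_j}T_m$, taking for $z$ a maximiser of $\ip{e^{i\theta_j}A}{\cdot}$ on $\cP\cap\phi_{P_0}^{-1}(\lambda_j)$. Along a subsequence, we obtain $P_{j,m}\in\Gamma_{T_m}$ converging to a maximiser $Q_j$ on the same set.

The points $\phi_{T_m}(P_{j,m})$, $0\le j\le l$, lie on an arc of $\partial V(T_m)$ contained in an $o(1)$-neighbourhood of $\Lambda$. The preimage of this arc in $\Gamma_{T_m}$ is connected and lies in an $o(1)$-neighbourhood of $\Upsilon$. Hence all $Q_j$ belong to the same $\Upsilon_a$, and $A\in\mathcal A_a$.

Next, distinct $P,P'\in\cP$ lying over the same $\lambda_j$ have different ranges and different kernels, by \eqref{eq:cross} with $\zeta=0$. So $\delta(P,P')\neq0$ by \eqref{eq:delta}, and $\re\tr(PP')<1$. Therefore, if $P\in\Upsilon_a$ lies over $\lambda_j$, then $e^{-i\theta_j}P\notin\mathcal A_{3-a}$. Thus both $\mathcal A_a$ are non-empty proper subsets of $\cL(X)$, and all $h_{j,a}$ are finite.

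It follows that $\mathcal A_1\cap\mathcal A_2$ separates $\cL(X)\cong\R^8$, and so has positive $7$-dimensional Hausdorff measure. At each of its points the convex function $\max(h_{0,1},h_{0,2})$ has two different subgradients. Hence $\mathcal A_1\cap\mathcal A_2$ meets some Lipschitz hypersurface in a set of positive measure. On this set $h_{j,1}=h_{j,2}$ for all $j$, so their derivatives along the hypersurface agree at almost every point of it.

Fix such a point, and let $Q_{j,a}$ attain the maximum defining $h_{j,a}$ there. By \eqref{eq:envelope}, all the operators $e^{i\theta_j}(Q_{j,1}-Q_{j,2})$ annihilate the same real hyperplane. So they are real multiples $t_jN$ of one operator $N$, and
\[
0\neq\delta_j:=\delta(Q_{j,1},Q_{j,2})=\tfrac12t_j^2e^{-2i\theta_j}\tr N^2 .
\]
Since $|\arg\delta_j|<\pi/2$ and the gaps are less than $\pi/2$, we get
\[
\arg\delta_j-\arg\delta_{j+1}=2(\theta_{j+1}-\theta_j).
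\]
Summing over $j$ gives $2(\theta_l-\theta_0)\le2\omega$.
\end{proof}

\begin{theorem}\label{thm:two}
A two-dimensional space with property \textup{(B)} is a Hilbert space.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hermitian}, it is enough to refute \eqref{eq:interior}. Let $P\in\cP$. The normal of $V(P)$ turns through $2\pi$ in total, and through less than $\pi$ at the point $1$. As $\omega\le\pi/2$, Lemma~\ref{lem:turning} forces $0\in\partial V(P)$. By \eqref{eq:idempotent}, $\cP$ is invariant under $P\mapsto I-P$. Hence
\[
V(P)=1-V(P)=V(I-P)=\conv\{\delta(P,P'):P'\in\cP\}.
\]
Let $\{-\alpha_-\le\arg\lambda\le\alpha_+\}$, where $\alpha_\pm=\alpha_\pm(P)\ge0$, be the smallest closed sector containing this set. The normal turns through $\pi-\alpha_+-\alpha_-$ at each of the points $0$ and $1$. Lemma~\ref{lem:turning}, applied within the two remaining arcs, yields
\begin{equation}\label{eq:angles}
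\alpha_++\alpha_-\le\omega .
\end{equation}

Let $\eta:=\min(\alpha_+,\alpha_-)$, say $\eta=\alpha_-$, the other case being symmetric. By \eqref{eq:dissipative}, $P+c(I-P)$ is a contraction for $c=\exp(tie^{i\eta})$, $t\ge0$, and also for $c=0$. The convex hull of these values contains the disc $|c|\le\rho:=e^{-2\pi\tan\eta}$. Thus $|1-\delta+c\delta|\le1$ for all $|c|\le\rho$ and all $\delta=\delta(P,P')$. This gives $\re\delta\ge\rho|\delta|$, that is,
\[
\cos\max(\alpha_+,\alpha_-)\ge e^{-2\pi\tan\eta}.
\]
Now vary $P$ so that $\max(\alpha_+,\alpha_-)\to\omega$. Then $\eta\to0$ by \eqref{eq:angles}, and so $\omega=0$. Hence every $V(P)$ is real, contrary to \eqref{eq:interior}.
\end{proof}

\section{Numerical ranges in higher dimensions}\label{sec:three}

In the first two subsections we assume that $\dim X\ge3$ and that $X$ is not a Hilbert space. Put $g:=\im\Delta$. By Proposition~\ref{prop:criteria}(ii), the open set $\mathcal O=\{g\neq0\}$ meets $K$. Minimal faces are taken with respect to this set. So $g$ vanishes on the relative boundary of a minimal face, but not on the whole face.

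\subsection{A Hermitian model for minimal faces}

A \emph{model} of a face $G$ consists of an injective linear map $u:\C^3\to X$, a surjective linear map $w:X\to\C^3$, and a real space $\cV$ of Hermitian $3\times3$ matrices containing a positive definite matrix, such that
\[
\R_+G=\{uAw:A\in\cV,\ A\ge0\}.
\]
Replacing $(u,w)$ by $(ua,a^*w)$ with $a$ invertible, and $\cV$ accordingly, gives another model. We call this a change of coordinates. Such cones are rank-one generated spectrahedral cones, whose real versions are studied in \cite{Hildebrand}. We shall not need their classification.

\begin{proposition}\label{prop:model}
Every minimal face $G$ has a model.
\end{proposition}

\begin{proof}
Consider the cone $C=\R_+G$ inside its real span. Each face of $C$ is generated by the elements of $\cP$ which it contains, and $g=0$ on $\partial C$.

\emph{Step 1: three-term decompositions.} Let $z\in C$ with $g(z)\neq0$, and let $P_1\in G\cap\cP$ be arbitrary. Subtract from $z$ the largest multiple of $P_1$ which leaves a remainder in $C$. The remainder lies in the relative interior of a face $C_1$ with $P_1\notin C_1$. Continue with an arbitrary $P_2\in C_1\cap\cP$, and so on. We obtain faces $C=C_0\supsetneq\dots\supsetneq C_m=\{0\}$ and
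\[
z=t_1P_1+\dots+t_mP_m,\qquad t_j>0,\quad P_j\in C_{j-1}\setminus C_j .
\]
We claim that $m=3$. The polynomial $p(a)=g(\sum a_jP_j)$ is a non-zero cubic form, of degree at most one in each variable. So it suffices to show that each $a_j$ divides $p$.

Otherwise, for the first $j$ for which this fails, $p=a_1\cdots a_{j-1}\,q(a_j,\dots,a_m)$, where $a_j$ does not divide $q$. Fix $a_{j+1},\dots,a_m>0$ and $\eta>0$ so that $q\neq0$ for $|a_j|\le\eta$. For any $a_1,\dots,a_{j-1}>0$, the segment $\{\sum a_iP_i:|a_j|\le\eta\}$ meets $C$ and misses $\partial C$, so it lies in $C$. Letting $a_1,\dots,a_{j-1}\to0$, we get $\sum_{i>j}a_iP_i\pm\eta P_j\in C$. Since $C_j$ is a face, this gives $P_j\in C_j$, a contradiction.

\emph{Step 2: real eigenvalues.} Fix one such $z$ and one decomposition. Then $z$ has rank three, and we can write $z=uw$ and $t_jP_j=uE_{jj}w$, where $E_{jj}$ are the diagonal matrix units. Every $P\in G\cap\cP$ occurs in some three-term decomposition of $z$. So its range lies in that of $z$, and its kernel contains that of $z$. Hence $C=u\cC w$ for a cone $\cC$ of $3\times3$ matrices. Its real span $\cV$ contains all real diagonal matrices, and
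\begin{equation}\label{eq:det}
\Delta(uAw)=\det(wu)\det A .
\end{equation}

Let $A\in\cC$ with $g(uAw)\neq0$, and let $R\in\cC$ have rank one. By Step~1, $A-tR$ is singular for some $t>0$, so $\det(A+sR)=(1+s/t)\det A$. Iterating, we see that $\det>0$ on $I+\cC$, and hence on the interior of $\cC$. So $\det$ is real on $\cV$. By \eqref{eq:det}, $\det(wu)\notin\R$ and $\det=0$ on $\partial\cC$.

For a non-scalar $A\in\cV$, the numbers
\[
\max\{t:A-tI\in\cC\}<\min\{t:tI-A\in\cC\}
\]
are therefore the least and the greatest real eigenvalue of $A$. The characteristic polynomial is real, so the third eigenvalue is real too. Thus all matrices in $\cV$ have real eigenvalues, and $\cC$ consists of those whose eigenvalues are non-negative.

\emph{Step 3: symmetrisation.} Let $A=(a_{ij})\in\cV$. Replace its diagonal by $(0,0,t)$ and let $t\to\infty$. Two eigenvalues tend to $\pm\sqrt{a_{12}a_{21}}$, so $a_{12}a_{21}\ge0$. The same holds for the other pairs of indices.

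Suppose that $R=(r_{ij})\in\cC$ has rank one and $r_{33}=0$. For small $\e>0$, the matrix $E_{11}+E_{22}-\e R$ is singular and has two eigenvalues near $1$, so it lies in $\cC$. We may therefore apply Step~1 to $I$, subtracting first $E_{33}$ and then a multiple of $R$. This gives $E_{11}+E_{22}=tR+R'$ with $t>0$ and $R'$ of rank one. So the third row and the third column of $R$ vanish.

The same applies to the other indices. Hence $r_{12}\neq0$ implies $r_{12}r_{21}=r_{11}r_{22}\neq0$. If such an $R$ exists, then the inequalities
\[
(a_{12}+tr_{12})(a_{21}+tr_{21})\ge0\qquad(t\in\R,\ A\in\cV)
\]
show that $a_{21}=\rho_{12}\overline{a_{12}}$ on $\cV$, with a constant $\rho_{12}>0$. If no such $R$ exists, then $a_{12}=a_{21}=0$ on $\cV$. After a diagonal similarity we thus have
\[
a_{21}=\overline{a_{12}},\qquad a_{32}=\overline{a_{23}},\qquad a_{13}=\rho\,\overline{a_{31}}\qquad(A\in\cV)
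\]
with $\rho>0$. If some off-diagonal entry vanishes identically, we can also arrange that $\rho=1$.

Otherwise choose $B\in\cV$ with zero diagonal and no other zero entries. Let $D=\diag(d_1,d_2,d_3)$ be positive with $d_id_j=b_{ij}b_{ji}$ for $i\neq j$. Put $\tau=b_{12}b_{23}b_{31}$ and $\tau'=b_{21}b_{32}b_{13}=\rho\bar\tau$. Then
\[
\tau\tau'=(\det D)^2,\qquad\det(B\pm D)=\tau+\tau'\mp2\det D .
\]
The principal $2\times2$ minors of $B\pm D$ vanish. The elementary symmetric functions of three real numbers satisfy $2s_1s_3\le s_2^2$, so $\tr(B\pm D)\det(B\pm D)\le0$. Thus $\tau+\tau'$ is real and $(\tau+\tau')^2\le4\tau\tau'$. Hence $\tau'=\bar\tau$ and $\rho=1$. So $\cV$ consists of Hermitian matrices, and by Step~2 we have a model.
\end{proof}

\subsection{Edges of minimal faces}

Fix a model of a minimal face $G$, and write
\[
M:=wu=H+iS,\qquad H=H^*,\quad S=S^* .
\]
By \eqref{eq:det}, $\det M\notin\R$. So $M$ is invertible and $S\neq0$. The set $G\cap\cP$ is parametrised by
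\[
\cZ:=\{[v]\in\mathbb P(\C^3):vv^*\in\cV\},\qquad[v]\mapsto\frac{uvv^*w}{v^*Mv}.
\]
These vectors $v$ span $\C^3$. They satisfy $v^*Mv>0$, that is, $v^*Sv=0$ and $v^*Hv>0$. Define a continuous function on $\cZ$ by
\[
f([v]):=\tfrac12\log(v^*Hv)-\log\|uv\| .
\]
Lemma~\ref{lem:path}, applied to $x=uv$, shows that along $C^1$ curves in $\cZ$,
\begin{equation}\label{eq:exact}
df=\frac{\im(v^*S\,dv)}{v^*Hv}.
\end{equation}

Let $[v_1],[v_2]\in\cZ$ be distinct and $Y=\spn\{v_1,v_2\}$. The positive matrices in $\cV$ with range in $Y$ give a face of $G$. It is exposed in $G$ by $A\mapsto-y^*Ay$, where $0\neq y\perp Y$. We call the pair an \emph{edge} if all matrices in $\cV$ with range in $Y$ are combinations of $v_1v_1^*$ and $v_2v_2^*$. In this case the face is a segment which meets $\cP$ only at its endpoints.

\begin{lemma}\label{lem:circle}
If the pair is not an edge, then $[v_1]$ and $[v_2]$ lie on a circle in $\cZ$, and the form $S$ vanishes on $Y\times Y$.
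\end{lemma}

\begin{proof}
After multiplying $v_2$ by a unimodular scalar, we have $v_1v_2^*+v_2v_1^*\in\cV$. So $v(s)=v_1\cos s+v_2\sin s$ gives a closed curve in $\cZ$. Since $v^*Sv=0$ on it, $v_1^*Sv_2=i\beta$ with $\beta\in\R$, and $v^*S\dot v\equiv i\beta$. The integral of \eqref{eq:exact} over the curve is zero, so $\beta=0$.
\end{proof}

\begin{lemma}\label{lem:nonflat}
If $X$ has property \textup{(B)} and $G=F(T)$, then $\phi_T$ is constant on $G$.
\end{lemma}

\begin{proof}
Let $[P_1,P_2]$ be an edge, exposed in $G$ by $\ip{A}{\cdot}$, and let $z$ be its midpoint. Lemma~\ref{lem:select} gives $P\in\cP$ with $\phi_T(P)=\phi_T(z)$ and $\ip{A}{P}\ge\ip{A}{z}$. The first relation puts $P$ in $G$, and the second gives $P\in\{P_1,P_2\}$. Hence $\phi_T(P_1)=\phi_T(P_2)$.

If all pairs are edges, we are done. Otherwise $S$ is singular by Lemma~\ref{lem:circle}. It is non-zero and its isotropic vectors span $\C^3$, so it is indefinite. Thus its kernel is a single point $o\in\mathbb P(\C^3)$, and every plane on which $S$ vanishes contains the kernel. So any two points of $\cZ\setminus\{o\}$ on different lines through $o$ form an edge. The set $\cZ\setminus\{o\}$ meets at least two such lines, and hence $\phi_T$ is constant on it. If $o\in\cZ$, then $o$ lies on an edge or on a circle in $\cZ$, so $\phi_T$ has the same value there.
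\end{proof}

\begin{lemma}\label{lem:nondegenerate}
Let $S$ be invertible. Then, after a change of coordinates, $\cV$ is either the space of real diagonal matrices or a five-dimensional space of real symmetric matrices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:circle}, all pairs are edges. Choose coordinates so that $[e_1],[e_2],[e_3]\in\cZ$ and $f$ attains its maximum at $[e_1]$. Let $\cV^0$ be the space of matrices in $\cV$ with zero diagonal. For $\{i,j,l\}=\{1,2,3\}$ put $\cT_i:=\{B\in\cV^0:b_{jl}=0\}$. Since the coordinate pairs are edges, $\cT_i\cap\cT_j=\{0\}$ for $i\neq j$.

We claim that $\cV^0=\cT_1\oplus\cT_2$. Let $B\in\cV^0$. The least eigenvalue of $E_{11}+E_{22}+tB$ is $O(t^2)$ as $t\to0$. Subtracting it, we obtain a positive matrix of rank two in $\cV$. As all pairs are edges, this matrix is uniquely a sum $R_1(t)+R_2(t)$ of positive rank-one matrices in $\cV$. By compactness and uniqueness, we can label them so that $R_i(t)\to E_{ii}$.

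The off-diagonal parts $B_i(t)\in\cV^0$ of $R_i(t)$ satisfy $B_1+B_2=tB$. The rank-one condition gives $\dist(B_i,\cT_i)=O(|B_i|^2)$. Since $\cT_1\cap\cT_2=\{0\}$, it follows that $|B_i|=O(|t|)$, and then that $B\in\cT_1+\cT_2$.

The same holds for the other pairs of indices. So the spaces $\cT_i$ have a common dimension $k$, we have $\dim\cV^0=2k$, and each off-diagonal entry ranges over a real subspace of $\C$ of dimension $k$.

If $k=0$, then $\cV$ is diagonal. If $k=1$, then $\dim\cV=5$, and $\cZ$ contains a fourth point $[v]$, which has no zero coordinate. A diagonal change of coordinates makes $v=(1,1,1)$, and then all entries are real.

Suppose finally that $k=2$. Then $\cV$ is given by one equation $a_{23}=\ell(a_{21},a_{31})$, where $\ell:\C^2\to\C$ is real-linear and onto. In the chart $v=(1,s,t)$, the set $\cZ$ is given by $s\bar t=\ell(s,t)$. So it is a smooth real surface near $[e_1]$.

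For tangent vectors $\dot v$ at this point we have $\re(e_1^*S\dot v)=0$, because $v^*Sv=0$ on $\cZ$. We also have $\im(e_1^*S\dot v)=0$, by \eqref{eq:exact} and the maximality of $f$. Since $e_1^*Se_1=0$ and $Se_1\neq0$, the tangent plane is the complex line
\[
\{\dot v:\dot v_1=0,\ e_1^*S\dot v=0\}=\C v_0 .
\]
The form \eqref{eq:exact} is closed on the surface. Its differential at $[e_1]$, evaluated on $(v_0,iv_0)$, equals $2v_0^*Sv_0/e_1^*He_1$. Hence $v_0^*Sv_0=0$, and $S$ vanishes on the plane spanned by $e_1$ and $v_0$. This contradicts the invertibility of $S$.
\end{proof}

\subsection{The characterisation of Hilbert spaces}

We now show that minimal faces cannot rotate.

\begin{theorem}\label{thm:three}
If $3\le\dim X<\infty$ and $X$ has property \textup{(B)}, then $X$ is a Hilbert space.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:nonflat}, Proposition~\ref{prop:rotation} applies. Let $T$ and $\Theta$ be as there, and put $G_\theta:=F(e^{i\theta}T)$ for $\theta\in\Theta$. Fix a model $(u,w,\cV)$ of $G_0$ and write $L(G_0)=u\,\cU w$, where $\cU\subset\cV$.

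In any model of a face $G$, the range of $u$ is the sum of the ranges of the elements of $L(G)$, and the kernel of $w$ is the intersection of their kernels. These subspaces are therefore the same for all $G_\theta$. Hence
\[
e^{i\theta}\spn_\R G_\theta=u\cV_\theta w,\qquad\cU\subset\cV_\theta,
\]
for a real space $\cV_\theta$ of $3\times3$ matrices. Moreover, $a\cV_\theta b$ consists of Hermitian matrices for some invertible $a,b$ depending on $\theta$.

The space $\cV_\theta$ is spanned by the rank-one matrices $R$ with $uRw\in e^{i\theta}G_\theta$. We call them generators. The difference of two generators lies in $\cU$. Every generator $R_1$ belongs to a triple of generators $R_i=\xi_i\eta_i^*$, $i=1,2,3$, in which both $(\xi_i)$ and $(\eta_i)$ are bases.

\emph{Step 1: a rigidity statement.} Let $A^\sharp$ denote either the adjoint or the transpose. Suppose that $\sharp$ fixes every element of $\cU$, and every element of $a\cV_\theta b$ for some invertible $a,b$. We claim that it fixes every element of $\cV_\theta$.

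Indeed, there are invertible $p,q$ with $A=pA^\sharp q$ on $\cV_\theta$, so that $A=pAq$ on $\cU$. For a triple as above, $p$ preserves the range $\spn\{\xi_i,\xi_j\}$ of each $R_i-R_j$, $i\ne j$. So each $\xi_i$ is an eigenvector of $p$. Comparing the coefficients of $\xi_1$ in $p(R_1-R_2)q=R_1-R_2$ gives $pR_1q=R_1$. Since also $R_1=pR_1^\sharp q$, we get $R_1^\sharp=R_1$, as claimed.

\emph{Step 2: reduction to invertible $S$.} By Step~1, $\cV_\theta$ consists of Hermitian matrices. Its generators all have the same sign. Otherwise $\cU$ would contain a non-zero positive matrix, and $\R_+G_0$ would contain a non-zero element of trace zero. The cone which they generate has singular boundary and non-singular interior. Up to sign, it is therefore the whole positive cone of $\cV_\theta$.

Thus $(u,\pm e^{-i\theta}w,\cV_\theta)$ is a model of $G_\theta$, in which $S$ is replaced by
\[
S_\theta=\pm(S\cos\theta-H\sin\theta).
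\]
The polynomial $\det(S-tH)$ is non-zero, since $S-iH=-iM$. So $S_\theta$ is invertible for all but finitely many $\theta\in\Theta$. Replacing $T$ by a suitable $e^{i\theta}T$, and translating and shrinking $\Theta$, we may assume that $S_\theta$ is invertible for all $\theta\in\Theta$.

\emph{Step 3: the contradiction.} Choose coordinates for $G_0$ as in Lemma~\ref{lem:nondegenerate}. That lemma applies to each $G_\theta$ as well. By Step~1 for the transpose, every $\cV_\theta$ lies in the space $\mathcal S$ of real symmetric matrices. Put
\[
\tau(A):=\tr(uAw),\qquad\tau_T(A):=\phi_T(uAw).
\]
Both maps vanish on $\cU$, the second by Lemma~\ref{lem:nonflat}. On the generators of $\cV_\theta$ we have $\tau=e^{i\theta}$.

If $\cV$ is diagonal, then the ranges of the matrices $R_i-R_j\in\cU$, $i\neq j$, are coordinate planes. So the $\xi_i$ are multiples of coordinate vectors, and $\cV_\theta=\cV$. But $\tau$ is real on $\cV$, a contradiction.

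Otherwise $\dim\cU=4$ and $\dim\mathcal S/\cU=2$. Then $\tau$ induces a real isomorphism of $\mathcal S/\cU$ onto $\C$. So $\tau_T=\alpha\tau+\beta\bar\tau$ on $\mathcal S$ for some $\alpha,\beta\in\C$, and therefore
\[
\phi_T=\alpha+\beta e^{-2i\theta}\quad\text{on }G_\theta .
\]
Since $G_\theta=F(e^{i\theta}T)$, the function $t\mapsto\re(e^{i\theta}\beta e^{-2it})$ attains its maximum over $\Theta$ at $t=\theta$. As $\Theta$ is dense in an open interval, differentiation gives $\beta e^{-i\theta}\in\R$ for all $\theta\in\Theta$. So $\beta=0$. Then $\phi_T=\alpha$ on all the faces $G_\theta$, and hence they coincide. Thus $\cU=e^{-i\theta}\cU$ for all $\theta\in\Theta$, which is impossible for a non-zero space of Hermitian matrices.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
For a finite-dimensional complex normed space $X\neq\{0\}$ the following are equivalent.
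\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is a Hilbert space.
\item For every $T\in\cL(X)$,
\[
\inf_{\lambda\in\C}\|I+\lambda T\|=\sup_{\|x\|=1}\inf_{\lambda\in\C}\|x+\lambda Tx\| .
\]
\item $W(T)$ is convex for every $T\in\cL(X)$.
\item $\partial\conv W(T)\subset W(T)$ for every $T\in\cL(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is part of the theorem of Asplund and Pt\'ak quoted in the introduction.

Assume (ii), and let $0\in V(T)$. Then $1\in V(I+\lambda T)$ for all $\lambda$, so both sides in (ii) equal $1$. The supremum is attained, by upper semicontinuity. So some unit vector $x$ has distance $1$ from $\C Tx$, and the Hahn--Banach theorem gives $0\in W(T)$. Translating $T$, we obtain (iii).

The implication (iii)$\Rightarrow$(iv) is trivial. Finally, (iv)$\Rightarrow$(i) is trivial in dimension one, and otherwise it follows from Theorems~\ref{thm:two} and~\ref{thm:three}.
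\end{proof}

\section{Numerical ranges on infinite-dimensional spaces}\label{sec:infinite}

\subsection{Spaces with sectorial projections}

A projection $E$ on a Banach space $X$ will be called \emph{sectorial} if
\[
W(I-E)\subset\{\lambda\in\C:|\lambda|\le C\re\lambda\}
\]
for some $C>0$. By \eqref{eq:dissipative}, which holds on every Banach space, $E=\lim_{t\to\infty}e^{-t(I-E)}$ is then a contraction. The next proof uses the weak condition (iv) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:infinite}
Suppose that the identity of $X$ is the strong limit of a net of finite-rank sectorial projections. If $\overline{W(T)}$ is convex for every finite-rank $T\in\cL(X)$, then $X$ is a Hilbert space.
\end{theorem}

\begin{proof}
The parallelogram law passes to limits. So it suffices to show that the range $Y$ of a non-zero finite-rank sectorial projection $E$ has property (B).

Let $T\in\cL(Y)$ and consider a point of $\partial V(T)$. We may assume that this point is $0$ and that $V(T)\subset\{\re\lambda\le0\}$. The operator $T_m:=TE-m(I-E)$ is a scalar plus a finite-rank operator, and $W(T)\subset W(T_m)$. Hence $0\in\overline{W(T_m)}$. Choose $x_m,x_m^*$ with $\|x_m\|=\|x_m^*\|=x_m^*(x_m)=1$ and
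\[
x_m^*(TEx_m)-m\lambda_m\to0,\qquad\lambda_m:=1-x_m^*(Ex_m)\in W(I-E).
\]
Then $\lambda_m\to0$. Along a subsequence, $(Ex_m,x_m^*|_Y)$ converges to a pair $(y,y^*)$ with $\|y\|=\|y^*\|=y^*(y)=1$. The number $y^*(Ty)=\lim m\lambda_m$ lies both in the closed left half-plane and in the sector. So it is zero, and $0\in W(T)$.
\end{proof}

\begin{example}
If $E+c(I-E)$ is an isometry whenever $|c|=1$, then $W(I-E)\subset[0,1]$. So Theorem~\ref{thm:infinite} applies to every space with a $1$-unconditional basis or finite-dimensional decomposition, and to every space of class $(P)$ in the sense of \cite{MT}.

It also applies to $L^p(\mu)$, $1<p<\infty$. Let $E$ be the averaging projection over finitely many disjoint sets of finite positive measure, and let $j(a)=a|a|^{p-2}$. Then
\[
\int(x-Ex)\,\overline{j(x)}\,d\mu=\int(x-Ex)\,\overline{\bigl(j(x)-j(Ex)\bigr)}\,d\mu .
\]
Both the modulus and the real part of $(a-b)\overline{(j(a)-j(b))}$ are comparable to $(|a|+|b|)^{p-2}|a-b|^2$. Hence $E$ is sectorial.
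\end{example}

\subsection{A non-Hilbertian space with convex numerical ranges}

Some assumption on $X$ is needed, even if all bounded operators are tested. We adapt the method of Shelah and Stepr\=ans \cite{SS}, who used a colouring to build a space with few operators. We add norming functionals modelled on the Daugavet property \cite{KSSW}.

We use two theorems of ZFC. By Hajnal's theorem \cite{Hajnal}, if a countable set $h(\xi)\subset\omega_2$ is assigned to each $\xi<\omega_2$, then there is a set of cardinality $\aleph_2$ whose distinct members $\xi,\eta$ satisfy $\eta\notin h(\xi)$.

By Shelah's theorem \cite[Theorem~1.1]{Shelah}, there is a colouring $c:[\omega_2]^2\to\omega_1$ with the following property. For each $\gamma<\omega_1$, every family of $\aleph_2$ pairwise disjoint finite subsets of $\omega_2$ has two members between which $c$ is constantly $\gamma$. Applying this repeatedly to unions of members, we obtain any finite number of members with $c\equiv\gamma$ between each two of them.

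\begin{theorem}\label{thm:counter}
There is a complex Banach space $X$, not isomorphic to a Hilbert space, such that for every $T\in\cL(X)$ the set $W(T)$ is a point or lies between an open disc and its closure. In particular, all numerical ranges on $X$ are convex.
\end{theorem}

\begin{proof}
\emph{Step 1: the space.} Fix an independent family $(r_\alpha)_{\alpha<\omega_2}$ of subsets of $\omega_1$. Call $\alpha\neq\beta$ \emph{adjacent} if $c(\alpha,\beta)\in r_\alpha\cap r_\beta$. Let $e_\alpha$ and $e_\alpha^*$ be the unit vectors and the coordinate functionals of $c_{00}(\omega_2)$, and put $\sigma_\gamma:=\sum_{\alpha<\gamma}e_\alpha^*$ for $\gamma<\omega_2$.

Consider the pairs $(y,f)$ with $y\in c_{00}(\omega_2)$ and $f=t\sigma_\gamma+g$, where $|t|\le1$, $g$ is finitely supported, and all coefficients lie in $\mathbb Q+i\mathbb Q$. List them as $(y_\alpha,f_\alpha)_{\alpha<\omega_2}$, each pair occurring $\aleph_2$ times, in such a way that
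\[
\gamma_\alpha\le\alpha,\qquad s(\alpha):=\supp y_\alpha\cup\supp g_\alpha\subset\alpha .
\]
Put $D_0:=\{\sigma_\gamma:\gamma<\omega_2\}$ and take unions at limit ordinals. At stage $\alpha$, form $D_{\alpha+1}$ by adding to $D_\alpha$ the following functionals:
\begin{enumerate}[label=\textup{(\alph*)}]
\item all $\sum_{\beta\in B}e_\beta^*$, where $B$ is a finite set of pairwise adjacent ordinals, $\max B=\alpha$, and $B\cap s(\beta)=\varnothing$ for all $\beta\in B$;
\item all $tf_\alpha+\bigl(1-tf_\alpha(y_\alpha)\bigr)e_\alpha^*$ with $t\in\mathbb Q+i\mathbb Q$ and $|t|\le1$, provided that $f_\alpha\in D_\alpha$ and $|f(y_\alpha)|\le1$ for all $f\in D_\alpha$.
\end{enumerate}
Let $D:=\bigcup_\alpha D_\alpha$ and $\|x\|:=\sup_{f\in D}|f(x)|$.

Every functional added at stage $\alpha$ has the form $tf+t'e_\alpha^*$, where $|t|\le1$, $|t'|\le2$, and $f\in D_\alpha$ is supported below $\alpha$. So all coefficients of elements of $D$ are bounded by $2$. Also, in computing $\|x\|$ only $D_0$ and the stages $\alpha\in\supp x$ matter. Finally, restrictions to initial segments are contractive. By transfinite induction, the coordinates therefore separate the points of the completion of $c_{00}(\omega_2)$. Let $X$ be the closed span of all $e_\alpha-e_{\alpha'}$ in this completion.

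\emph{Step 2: a selection principle.} Let $(\alpha_\xi,\alpha'_\xi,\beta_\xi)_{\xi<\omega_2}$ be triples of distinct ordinals, each triple lying entirely below the later ones. Put $d_\xi:=e_{\alpha_\xi}-e_{\alpha'_\xi}$, and let $h(\xi)\subset\omega_2$ be countable sets. We claim that for each $k\in\N$ there is a $k$-element set $J$ such that $h(\xi)$ misses the $\eta$th triple for distinct $\xi,\eta\in J$, and
\begin{equation}\label{eq:selection}
\sum_{\xi\in J}e^*_{\beta_\xi}\in D,\qquad\Bigl\|\sum_{\xi\in J}t_\xi d_\xi\Bigr\|\le6\quad\text{whenever all }|t_\xi|\le1 .
\end{equation}

Enlarge $h(\xi)$ by the sets $s(\cdot)$ of the three members of the $\xi$th triple. By Hajnal's theorem, we may assume that $h(\xi)$ misses all the other triples. We may also assume that a single $\gamma$ lies in $r_{\beta_\xi}\setminus(r_{\alpha_\xi}\cup r_{\alpha'_\xi})$ for all $\xi$. Choose $k$ triples with $c\equiv\gamma$ between each two of them. Then the $\beta_\xi$ are pairwise adjacent, which gives the first part of \eqref{eq:selection}.

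No $\alpha_\xi$ or $\alpha'_\xi$ is adjacent to a member of another chosen triple. Let $x=\sum_Jt_\xi d_\xi$. Elements of $D_0$ have modulus at most $1$ at $x$. At a stage $\alpha\in\supp x$, a functional of type (a) sees only the pair containing $\alpha$, and has modulus at most $2$ at $x$. For type (b), the terms coming from $\sigma_{\gamma_\alpha}$, $g_\alpha$ and $e^*_\alpha$ contribute at most $1$, $3$ and $2$. This proves the claim.

In particular, $X$ contains the spaces $\ell_\infty^k$ uniformly, so it is not isomorphic to a Hilbert space.

\emph{Step 3: the operators.} Every $x^*\in X^*$ vanishes on $e_\alpha-e_{\alpha'}$ for all sufficiently large $\alpha,\alpha'$. Otherwise we could find $\e>0$ and triples as in Step~2, with arbitrary $\beta_\xi$, such that $|x^*(d_\xi)|>\e$. Then \eqref{eq:selection} would give $k\e\le6\|x^*\|$ for all $k$.

Let $T\in\cL(X)$. For all sufficiently large $\alpha,\alpha'$, the vector $T(e_\alpha-e_{\alpha'})$ is supported in $\{\alpha,\alpha'\}$. Suppose not. By the preceding paragraph, applied to the functionals $e_\beta^*T$, the supports of these vectors eventually avoid any given proper initial segment of $\omega_2$. So we can find $\e>0$ and triples as in Step~2 with $|e^*_{\beta_\xi}(Td_\xi)|>\e$. Taking $h(\xi)=\supp Td_\xi$, we get $k\e\le6\|T\|$ for all $k$, which is absurd.

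The sum of the coordinates is a bounded functional vanishing on $X$. Hence $T(e_\alpha-e_{\alpha'})$ is a multiple of $e_\alpha-e_{\alpha'}$ for large $\alpha,\alpha'$. Comparing three indices shows that the factor is a constant $\lambda$. So $S:=T-\lambda I$ annihilates $e_\alpha-e_{\alpha'}$ for all large $\alpha,\alpha'$. Its range has density at most $\aleph_1$, and therefore $e_\alpha^*S=0$ for all large $\alpha$.

\emph{Step 4: the numerical ranges.} Let $0<\rho<\|S\|$. Choose $f\in D$ and a finitely supported $y\in X$ with coefficients in $\mathbb Q+i\mathbb Q$ such that $\|y\|\le1$ and $|f(Sy)|>\rho$. Choose large $\alpha<\alpha'$ with $f\in D_\alpha$ and
\[
(y_\alpha,f_\alpha)=(y,f),\qquad(y_{\alpha'},f_{\alpha'})=(y+e_\alpha,0).
\]
Put $x:=y+e_\alpha-e_{\alpha'}\in X$. Then $\sigma_\gamma(x)\in\{\sigma_\gamma(y),1,0\}$ for all $\gamma$. All functionals of stage $\alpha$ take the value $1$ at $x$, and all those of stage $\alpha'$ take the value $-1$. Hence $\|x\|=1$, and the functionals (b) of stage $\alpha$ are norming for $x$.

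Since $Sx=Sy$ and $e_\alpha^*(Sy)=0$, these functionals take the values $tf(Sy)$ at $Sx$. The norming functionals of $x$ form a convex set, so $W(S)$ contains the disc of radius $\rho$ about $0$. Therefore
\[
\{z:|z-\lambda|<\|S\|\}\subset W(T)\subset\{z:|z-\lambda|\le\|S\|\}.\qedhere
\]
\end{proof}

\section{Possible extensions}\label{sec:ext}

Theorems~\ref{thm:infinite} and~\ref{thm:counter} do not decide the following natural case.

\begin{question}
Let $X$ be a reflexive complex Banach space on which every operator has convex numerical range. Is $X$ a Hilbert space?
\end{question}

One could try to replace $\cP$ by its closure in the weak operator topology, which still consists of operators of rank at most one. These limits need not be projections, however. Lemma~\ref{lem:path}, and with it the identity \eqref{eq:exact}, is then no longer available.

\end{document}
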